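\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{exm}[thm]{Example}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\FW}{\mathfrak W}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Contact structures with the same symplectization]{Contact structures with the same classical invariants and the same symplectization}
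\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contact structure on a closed manifold is not determined by its symplectization together with its classical invariants. In each odd dimension at least five, and for each finite group $G$ with infinite Whitehead group, we construct a closed manifold with fundamental group $G$ carrying infinitely many pairwise non-contactomorphic Stein fillable contact structures which are homotopic as almost contact structures and have exact symplectomorphic symplectizations. This answers a question of Oh and Wang. The structures are distinguished by a real-valued contact invariant, built from the Reidemeister torsion and a homology basis selected by the Liouville fillings of a finite cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed connected co-oriented contact manifold of dimension $2n-1$ with contact form $\lambda$. Its symplectization $S(M,\xi)$ is the manifold $\R\times M$ with the Liouville form $e^s\lambda$. Two symplectizations are \emph{exact symplectomorphic} if some diffeomorphism matches their Liouville forms up to an exact one-form. The symplectic form also determines a homotopy class of complex structures on $\R\oplus TM$, the \emph{almost contact class} of $\xi$. The classical invariants of $\xi$, such as its Chern classes, are those which depend only on this class. By a contactomorphism we mean any diffeomorphism carrying one hyperplane field to the other, whether or not it respects co-orientations.

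Most of the finer invariants of $\xi$ count holomorphic curves in $S(M,\xi)$. Oh and Wang developed their analysis of contact instantons in the hope of seeing more than the symplectization does, and they proposed the following test.

\begin{ques}[{\cite[Question 1.10]{OW}}]\label{ques}
Can two contact structures on one closed manifold share their classical invariants and have exact symplectomorphic symplectizations without being contactomorphic?
\end{ques}

We answer this affirmatively in every odd dimension at least five, with infinitely many structures in place of two.

\begin{thm}[Main Theorem]\label{thm:main}
Let $n\geq3$ and let $G$ be a finite group whose Whitehead group $\Wh(G)$ is infinite. There exist a compact $2n$-manifold $X$, whose boundary $M$ is connected with $\pi_1(M)\cong G$, and Weinstein structures $\FW_0,\FW_1,\dots$ on $X$, inducing contact structures $\xi_0,\xi_1,\dots$ on $M$, with the following properties:
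\begin{enumerate}
\item The symplectic forms of the $\FW_k$ are homotopic through nondegenerate two-forms. In particular all $\xi_k$ lie in one almost contact class.
\item The symplectizations $S(M,\xi_k)$ are all exact symplectomorphic, and so are the completions of the domains $(X,\FW_k)$.
\item No two of the $(M,\xi_k)$ are contactomorphic.
\end{enumerate}
For $G=\Z/5$ one can take $M=(L(5,1)\times S^{2n-4})\,\#\,(S^{n-1}\times S^n)$.
\end{thm}

The proof requires a contact invariant which is not an invariant of the symplectization. We extract it from fillings.

\begin{defn}[Admissible Filling]
A Liouville domain $W$ with contact boundary $(M,\xi)$ is an \emph{admissible filling} if $H_{2n-1}(W;\Q)=0$. We put
$$
K_j(W):=\ker\big(H_j(M;\Q)\to H_j(W;\Q)\big).
$$
\end{defn}

Every Weinstein filling is admissible. Now let $\rho:\pi_1(M)\to U(d)$ have finite image, and suppose that the twisted homology $H_*(M;\rho)$ is concentrated in the two middle degrees. The Reidemeister torsion of $(M,\rho)$ becomes a number only after a basis of $H_{n-1}(M;\rho)$ is chosen. We let the contact structure choose it, through the kernels $K_{n-1}(W)$ of the admissible fillings of the finite cover defined by $\ker\rho$. It is essential that these fillings are not required to be equivariant. We call the resulting number the \emph{contact torsion} $\CT(M,\xi;\rho)$; see Definition \ref{defn:torsion}. (It is unrelated to Giroux torsion and to algebraic torsion.)

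\begin{thm}[Variation of the Contact Torsion]\label{thm:variation}
Let $(N,\xi_N)$ be a closed connected contact manifold of dimension $2n-1\geq5$ with fundamental group $\pi$, and let $\rho:\pi\to U(d)$ have finite image. Assume that $H_*(N;\rho)=0$ and that the cover of $(N,\xi_N)$ defined by $\ker\rho$ has an admissible filling. Put $M=N\#(S^{n-1}\times S^n)$.

Then $M$ carries a contact structure $\xi$ with $0<\CT(M,\xi;\rho)<\infty$ and with the following property. For every unit $u$ of $\Z[\pi]$ there is a contact structure $\xi_u$ in the almost contact class of $\xi$ such that $S(M,\xi_u)$ is exact symplectomorphic to $S(M,\xi)$ and
\begin{equation}\label{eq:variation}
\CT(M,\xi_u;\rho)=|\det\rho(u)|\cdot\CT(M,\xi;\rho).
\end{equation}
\end{thm}

To compute $\CT$ one has to control all admissible fillings of the cover. The following statement does this, with no assumption on Chern classes or Reeb dynamics.

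\begin{thm}[Splitting of Kernels]\label{thm:splitting}
Let $(M,\xi)$ be the contact connected sum of closed connected contact manifolds $M_1$ and $M_2$ of dimension $2n-1\geq5$, and let $W$ be an admissible filling of $(M,\xi)$. Then for $0<j<2n-1$,
$$
K_j(W)=\big(K_j(W)\cap H_j(M_1;\Q)\big)\oplus\big(K_j(W)\cap H_j(M_2;\Q)\big).
$$
\end{thm}

By passing to universal covers we also obtain a result on simply connected contact manifolds.

\begin{cor}\label{cor:actions}
Let $n$ and $G$ be as in Theorem \ref{thm:main}. There is a closed simply connected Stein fillable contact $(2n-1)$-manifold whose contactomorphism group contains infinitely many pairwise non-conjugate subgroups isomorphic to $G$ with the following properties: they act freely, they are conjugate by diffeomorphisms, and their lifts to the symplectization are conjugate by exact symplectomorphisms.
\end{cor}

The problem of recovering a contact manifold from its symplectization was raised by Cieliebak and Eliashberg \cite[p.~239]{CE}. Courte \cite{C1} proved that the two ends of a flexible Weinstein $h$-cobordism have exact symplectomorphic symplectizations, and so found examples on non-diffeomorphic manifolds. The closest earlier result is his later paper \cite[Theorem 3.1]{C2}. It gives two such structures on the single manifold $L(5,1)\times S^{2n-4}$, whose first Chern classes are not related by any diffeomorphism. That pair is distinguished by a classical invariant, so it leaves Question \ref{ques} open. We keep Courte's strategy, which goes back to Milnor \cite{M1}, of producing $h$-cobordisms from self-embeddings and of restricting diffeomorphisms by Reidemeister torsion. What is new is the homology basis selected by non-equivariant fillings, which takes over the role of the Chern class.

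Two further results are essential. Lazarev's construction of contact manifolds with several Weinstein fillings \cite{La} supplies the fillings we need. The family of holomorphic disks of Ghiggini, Niederkr\"uger and Wendl \cite{GNW} gives Theorem \ref{thm:splitting}, by a topological argument modeled on that of the Eliashberg--Floer--McDuff theorem \cite{Mc}. Theorem \ref{thm:splitting} is a homological counterpart of Eliashberg's splitting theorem in dimension three \cite{El}, and restrictions on such kernels in the presence of a flexibly fillable summand appear in \cite{BGMZ}. We do not use contact instantons.

Our construction depends on Whitehead torsion in high dimensions. It does not decide whether the symplectization determines a simply connected contact manifold or a contact three-manifold. For recent positive results in dimension three see Iida \cite{I1,I2}.

\section{Review of flexible Weinstein cobordisms}\label{sec:review}

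From now on $n\geq3$. We refer to \cite{CE} for the terminology. The numbering of statements in \cite{C1,C2,GNW,La,OW} is that of the arXiv versions. Liouville cobordisms are glued after rescaling and inserting a piece of a symplectization. The boundary of a Weinstein domain is Stein fillable \cite[Theorem 13.5]{CE}.

\begin{thm}[Cieliebak--Eliashberg {\cite[Theorems 13.1, 14.1, Corollary 14.2]{CE}}]\label{thm:CE}
\leavevmode
\begin{enumerate}
\item Let $H$ be a compact $2n$-dimensional cobordism built on $\del_-H$, which may be empty, with handles of index at most $n$. Let $\omega$ be a nondegenerate two-form on $H$ which near $\del_-H$ is the symplectization of a contact structure. Then this collar extends to a flexible Weinstein structure on $H$, whose symplectic form is homotopic to $\omega$ through nondegenerate forms relative to a neighborhood of $\del_-H$.
\item A flexible Weinstein structure on a $2n$-dimensional product cobordism is Weinstein homotopic to one without critical points, by a homotopy which keeps the contact structures on both ends fixed.
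\end{enumerate}
\end{thm}

An $h$-cobordism of dimension at least six can be built with handles of index $2$ and $3$, so part (1) applies to it.

\begin{thm}[Courte {\cite[Section 4]{C1}}; see also \cite{C2}]\label{thm:courte}
Let $H$ be an $h$-cobordism from a closed contact manifold $(M,\xi)$ of dimension $2n-1$ to a manifold $M'$. Then $H$ carries a flexible Weinstein structure inducing $\xi$. For any such structure, with induced contact structure $\xi'$ on $M'$, the symplectizations $S(M,\xi)$ and $S(M',\xi')$ are exact symplectomorphic. If $X$ is a Weinstein filling of $(M,\xi)$, then the completions of $X$ and $X\cup H$ are exact symplectomorphic as well.
\end{thm}

The inclusion of $M$ into $H$, followed by a deformation retraction onto $M'$, is a homotopy equivalence $h:M\to M'$. We call it the equivalence \emph{associated} to $H$. The next lemma is implicit in \cite{C1}.

\begin{lem}\label{lem:inverse}
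Let $H$ be a flexible Weinstein $h$-cobordism from $(M,\xi)$ to $(M',\xi')$. There is a flexible Weinstein $h$-cobordism $H'$ from $(M',\xi')$ to $(M,\xi)$ whose associated equivalence is a homotopy inverse of that of $H$.
\end{lem}

\begin{proof}
The $s$-cobordism theorem gives an $h$-cobordism $H'$ on $M'$ such that $H\cup H'$ is a product. Give $H'$ a flexible Weinstein structure inducing $\xi'$, and apply Theorem \ref{thm:CE}(2) to $H\cup H'$. The final Liouville flow defines a contactomorphism $(M,\xi)\to\del_+H'$ which is homotopic in $H\cup H'$ to the inclusion of $M$. Use it to identify $\del_+H'$ with $(M,\xi)$.
\end{proof}

\begin{thm}[Lazarev {\cite[Corollary 1.11]{La}}]\label{thm:lazarev}
Let $W_0$ and $W_1$ be Weinstein domains of dimension $2n\geq6$ whose boundaries are isomorphic as almost contact manifolds. Then there are Weinstein domains, diffeomorphic to $W_0$ and $W_1$ respectively, whose boundaries are isomorphic as co-oriented contact manifolds.
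\end{thm}

\section{The contact torsion}\label{sec:torsion}

Let $M$ be a closed connected oriented manifold of dimension $2n-1$, and let $\rho:\pi_1(M)\to U(d)$ have finite image $\Gamma$. Denote by $\wt M$ the corresponding regular cover, with deck group $\Gamma$. Letting $\Gamma$ act on row vectors from the right, we have
$$
H_j(M;\rho)=\C^d\otimes_{\Z[\Gamma]}H_j(\wt M;\Z),
$$
because $\Gamma$ is finite. Nothing below changes when $\rho$ is conjugated by an element of $\Gamma$, so we suppress base points. Throughout this section we assume the following.

\begin{hypo}\label{hypo}
$H_j(M;\rho)=0$ for $j\neq n-1,n$, and $\dim H_{n-1}(M;\rho)=d$.
\end{hypo}

A basis $b=(b_1,\dots,b_d)$ of $H_{n-1}(M;\rho)$ determines a dual basis $b^*$ of $H_n(M;\rho)$ through the sesquilinear intersection pairing. Let $\tau(b)>0$ be the absolute value of the Reidemeister torsion of $(M,\rho)$ with respect to $b$ and $b^*$. Since $\rho$ is unitary, this number is independent of the smooth triangulation and of the lifts of cells used to compute it; see \cite[\S\S3, 7--9]{M2} and \cite[\S1]{RS}. Our convention is that changing the homology basis in degree $j$ by a matrix $A$ multiplies the torsion by $|\det A|^{(-1)^j}$.

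\begin{lem}\label{lem:norm}
The formula $\|b_1\wedge\dots\wedge b_d\|:=\tau(b)^{(-1)^{n-1}/2}$ defines a norm on the line $\Lambda^dH_{n-1}(M;\rho)$. It is preserved by diffeomorphisms of pairs $(M,\rho)$.
\end{lem}

\begin{proof}
If $b$ is changed by $A$, then $b^*$ is changed by the inverse of the adjoint of $A$. Hence $\tau(b)$ is multiplied by $|\det A|^{2(-1)^{n-1}}$, which proves the first statement. The second follows from the smooth invariance of the torsion, since reversing the orientation only changes the sign of $b^*$.
\end{proof}

An integral or rational class $a\in H_{n-1}(\wt M)$ defines a linear map
$$
\wh a:\C^d\to H_{n-1}(M;\rho),\qquad v\mapsto v\otimes a.
$$
With $v_1,\dots,v_d$ the standard basis of $\C^d$, we put
$$
\vol(a):=\|\wh a(v_1)\wedge\dots\wedge\wh a(v_d)\|.
$$
This is positive exactly when $\wh a$ is an isomorphism. For a subspace $K\subset H_{n-1}(\wt M;\Q)$ we denote by $\wh K$ the rational vector space $\{\wh a\mid a\in K\}$.

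\begin{defn}[Contact Torsion]\label{defn:torsion}
Let $\xi$ be a contact structure on $M$, with lift $\wt\xi$ to $\wt M$. A class $a\in H_{n-1}(\wt M;\Z)$ is a \emph{vanishing class} of $\xi$ if $\wh a$ is an isomorphism and there is an admissible filling $W$ of $(\wt M,\wt\xi)$ such that
$$
\wh{K_{n-1}(W)}=\Q\cdot\wh a.
$$
The \emph{contact torsion} is
$$
\CT(M,\xi;\rho):=\inf\{\vol(a)\mid a\text{ is a vanishing class of }\xi\}\in[0,\infty].
$$
\end{defn}

\begin{prop}\label{prop:invariance}
If $\varphi:(M',\xi')\to(M,\xi)$ is a contactomorphism, then
$$
\CT(M',\xi';\rho\circ\varphi_*)=\CT(M,\xi;\rho).
$$
\end{prop}

\begin{proof}
The map $\varphi$ lifts to a $\Gamma$-equivariant contactomorphism of the covers. The lift identifies their admissible fillings, after a change of sign of the Liouville forms if $\varphi$ reverses co-orientations. Therefore it identifies the vanishing classes. It preserves $\vol$ by Lemma \ref{lem:norm}.
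\end{proof}

A flexible $h$-cobordism also identifies the vanishing classes of its two ends, but it need not preserve $\vol$.

\begin{prop}\label{prop:change}
Let $H$ be a flexible Weinstein $h$-cobordism from $(M,\xi)$ to $(M,\xi')$ whose associated equivalence $h:M\to M$ induces the identity on $\pi_1(M)$. Let $h_\rho$ be the induced automorphism of $H_{n-1}(M;\rho)$. Then
$$
\CT(M,\xi';\rho)=|\det h_\rho|\cdot\CT(M,\xi;\rho).
$$
\end{prop}

\begin{proof}
The cover $\wt M$ extends to a cover $\wt H$ of $H$. This is a Liouville $h$-cobordism from $(\wt M,\wt\xi)$ to $(\wt M,\wt\xi')$, whose associated equivalence $\wt h$ is an equivariant lift of $h$. If $W$ is an admissible filling of $\wt\xi$, then $W\cup\wt H$ deformation retracts onto $W$. It is thus an admissible filling of $\wt\xi'$, and
$$
K_{n-1}(W\cup\wt H)=\wt h_*K_{n-1}(W).
$$
The same argument applies to the cobordism of Lemma \ref{lem:inverse}. Hence $\wt h_*$ is a bijection from the set of kernels of admissible fillings of $\wt\xi$ to the corresponding set for $\wt\xi'$.

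For $a'=\wt h_*a$ we have $\wh{a'}=h_\rho\circ\wh a$. Since $\wt h_*$ is an automorphism of integral homology, it maps the vanishing classes of $\xi$ bijectively to those of $\xi'$, and it multiplies $\vol$ by $|\det h_\rho|$.
\end{proof}

\section{Calculation of the contact torsion of a connected sum}\label{sec:calculation}

In this section we exhibit contact structures whose contact torsion is neither zero nor infinite.

\subsection{Splitting of kernels}

A contact connected sum is a contact surgery of index one, and its belt sphere is the separating sphere in the middle of the neck. The following is our only input from the theory of holomorphic curves. It is proved in \cite{GNW} for all subcritical surgeries and all symplectically aspherical weak fillings.

\begin{thm}[Ghiggini--Niederkr\"uger--Wendl {\cite[\S1.2 and \S4]{GNW}}]\label{thm:GNW}
Let $W$ be a Liouville filling of a contact connected sum of dimension $2n-1$ with belt sphere $S$. Then there are a compact oriented $(2n-3)$-manifold $\Sigma$, with boundary and corners, and a map
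$$
\ev:\big(\Sigma\times D^2,\del(\Sigma\times D^2)\big)\to(W,S)
$$
whose restriction $\del(\Sigma\times D^2)\to S$ has degree $\pm1$.
\end{thm}

Here $\Sigma\times D^2$ is a compactified moduli space of holomorphic disks with one marked point. We will use its product structure.

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
We use rational coefficients and put $m=2n-1$. Write $M=M_1^\circ\cup_SM_2^\circ$, where $M_i^\circ$ is $M_i$ with an open ball removed. Let $x\in H^j(W)$ and $y\in H^{m-j}(W)$, and decompose their restrictions to $M$ as $x_1+x_2$ and $y_1+y_2$ with $x_i,y_i\in H^*(M_i)$. We claim that
\begin{equation}\label{eq:half}
\langle x_1\cup y_1,[M_1]\rangle=0.
\end{equation}

Both $x$ and $y$ restrict to zero on $S$, since they have positive degree and $S$ is a sphere which bounds in $M$. Lift $x$ to $\bar x\in H^j(W,S)$. The restriction of $\bar x$ to $H^j(M_1^\circ,S)\cong H^j(M_1)$ is $x_1$, because $H^j(M_1)\to H^j(M_1^\circ)$ is injective for $j<m$. So the left side of \eqref{eq:half} equals $\langle\bar x\cup y,[M_1^\circ,S]\rangle$.

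As $H_m(W)=0$, the boundary map $H_m(W,S)\to H_{m-1}(S)$ is injective. Theorem \ref{thm:GNW} therefore gives $[M_1^\circ,S]=\pm\ev_*[\Sigma\times D^2,\del]$ in $H_m(W,S)$, and
$$
\langle\bar x\cup y,[M_1^\circ,S]\rangle=\pm\langle\ev^*\bar x\cup\ev^*y,[\Sigma\times D^2,\del]\rangle.
$$
Contracting $D^2$ to its boundary point $1$ shows that $\ev:\Sigma\times D^2\to W$ is homotopic to the map $(\sigma,z)\mapsto\ev(\sigma,1)$, which takes values in $S$. Hence the absolute class $\ev^*y$ vanishes, and \eqref{eq:half} follows.

Let $I^j$ be the image of $H^j(W)\to H^j(M)$. By Lefschetz duality, $I^j$ is the annihilator of $I^{m-j}$ for the cup product pairing of $M$. Since $x_1\cup y_2=0$, equation \eqref{eq:half} says that $x_1$ annihilates $I^{m-j}$. Thus $x_1\in I^j$, and $I^j$ is the direct sum of its intersections with $H^j(M_1)$ and $H^j(M_2)$. Finally $K_j(W)$ is the annihilator of $I^j$ for the Kronecker pairing, so it splits in the same way.
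\end{proof}

\subsection{The vanishing classes}

We put
\begin{gather*}
P=S^{n-1}\times S^n,\qquad B=S^{n-1}\times D^{n+1},\\
Y_0=B\,\#\,(S^n\times S^n),\qquad Y_1=D^n\times S^n,
\end{gather*}
where the connected sum is taken in the interior. Both $Y_0$ and $Y_1$ have boundary $P$ and are built with handles of index at most $n$. The summand $S^n\times S^n$ makes their Euler characteristics equal. In Appendix \ref{app:framing} we deduce from this that they carry almost complex structures inducing the same almost contact class on $P$. Theorems \ref{thm:CE}(1) and \ref{thm:lazarev} then give the following.

\begin{lem}\label{lem:eta}
There is a contact structure $\eta$ on $P$ with two Weinstein fillings, diffeomorphic to $Y_0$ and to $Y_1$.
\end{lem}

We keep the names $Y_0$ and $Y_1$ for these fillings. However their boundaries are identified with $P$, we have
\begin{equation}\label{eq:two-kernels}
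K_{n-1}(Y_0)=0,\qquad K_{n-1}(Y_1)=H_{n-1}(P;\Q)\cong\Q.
\end{equation}

Now let $(N,\xi_N)$ and $\rho$ be as in Theorem \ref{thm:variation}, and define
$$
(M,\xi):=(N,\xi_N)\,\#\,(P,\eta).
$$
Then $\pi_1(M)=\pi$, and $(\wt M,\wt\xi)$ is the contact connected sum of $\wt N$ with copies $P_\gamma$ of $(P,\eta)$ indexed by $\gamma\in\Gamma$. If $e$ generates $H_{n-1}(P_1;\Z)$, then
\begin{equation}\label{eq:homology}
H_{n-1}(\wt M;\Z)=H_{n-1}(\wt N;\Z)\oplus\Z[\Gamma]\,e.
\end{equation}
There is a similar decomposition in degree $n$, and in all other degrees $\wt M$ and $\wt N$ have the same homology. Since $H_*(N;\rho)=0$, Hypothesis \ref{hypo} holds for $M$, the map $\wh e$ is an isomorphism, and $\wh a=0$ for $a\in H_{n-1}(\wt N;\Q)$.

\begin{prop}\label{prop:calculation}
$\CT(M,\xi;\rho)=\vol(e)$. In particular $0<\CT(M,\xi;\rho)<\infty$.
\end{prop}

\begin{proof}
Form the boundary connected sum of an admissible filling of $\wt N$, the filling $Y_1$ of $P_1$, and the filling $Y_0$ of $P_\gamma$ for each $\gamma\neq1$. This is an admissible filling of $\wt\xi$. By \eqref{eq:two-kernels}, its kernel is the sum of $\Q e$ and a subspace of $H_{n-1}(\wt N;\Q)$. So $e$ is a vanishing class.

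Conversely, let $a$ be a vanishing class, with filling $W$. For each $\gamma$ apply Theorem \ref{thm:splitting} to the neck which separates $P_\gamma$ from the rest of $\wt M$. It shows that $K_{n-1}(W)$ is invariant under the projection onto the summand $\Q\gamma e$. Therefore
$$
K_{n-1}(W)=K'\oplus\bigoplus_{\gamma\in I}\Q\,\gamma e
$$
for some $K'\subset H_{n-1}(\wt N;\Q)$ and some $I\subset\Gamma$. Since $\wh{K_{n-1}(W)}=\Q\cdot\wh a$ is nonzero, $I$ contains an element $\gamma$, and $\wh a=c\,\wh{\gamma e}$ with $c\in\Q\setminus\{0\}$.

By \eqref{eq:homology} we can write $a=a'+re$ with $a'\in H_{n-1}(\wt N;\Z)$ and $r\in\Z[\Gamma]$. Then $r\gamma^{-1}$ acts on $\C^d$ as the scalar $c$. Every element of $\Z[\Gamma]$ is integral over $\Z$, so $c$ is an integer. As $\gamma$ is unitary, we obtain
$$
\vol(a)=|c|^d\vol(\gamma e)=|c|^d\vol(e)\geq\vol(e).\qedhere
$$
\end{proof}

\section{$h$-cobordisms preserving the almost contact class}\label{sec:cobordisms}

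We keep the notation of the previous subsection. That summands such as $P$ make the ends of $h$-cobordisms diffeomorphic is an observation of Hatcher and Lawson \cite{HL}. We need a version which also controls the almost contact class and the action on homology.

Consider the boundary connected sum
$$
C=([0,1]\times N)\,\natural\,B,
$$
taken along $\{1\}\times N$. It is a cobordism from $N=\{0\}\times N$ to $M$. It is obtained from a collar of $N$ by one trivially attached $(n-1)$-handle, so $C\simeq N\vee S^{n-1}$ relative to $N$. Dually, it is obtained from a collar of $M$ by attaching one $(n+1)$-handle. Hence the inclusion of $M$ induces isomorphisms $\pi_1(M)\cong\pi_1(C)$ and $H_{n-1}(\wt M)\cong H_{n-1}(\wt C)$. The class $e$ is represented in $\wt C$ by a lift of the sphere $S^{n-1}$.

\begin{lem}\label{lem:embedding}
Let $J$ be an almost complex structure on $C$, and let $u\in\Z[\pi]$ be a unit of augmentation $1$. There is an embedding $\iota:C\to C\setminus M$, equal to the identity near $N$, such that
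\begin{enumerate}
\item $\iota^*J$ is homotopic to $J$ relative to a neighborhood of $N$;
\item the closure $H$ of $C\setminus\iota(C)$ is an $h$-cobordism from $\iota(M)$ to $M$;
\item after $\iota(M)$ is identified with $M$ by $\iota$, the equivalence $h:M\to M$ associated to $H$ induces the identity on $\pi$, and $\wt h_*e=ue$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma\in\pi_{n-1}(C)$ be the class of the sphere in $N\vee S^{n-1}$. Choose a map $f:C\to C\setminus M$ which is the identity near $N$, with $f^{-1}(N)=N$ and $f_*\sigma=u\sigma$. The homology $H_*(C,N;\Z[\pi])$ is free on $\sigma$ and $u$ is a unit, so $f$ is a homotopy equivalence.

Let $\kappa:C\to BU(n)$ classify $(TC,J)$. Since $BU(n)$ is simply connected and $u$ has augmentation $1$, we have $\kappa_*(u\sigma)=\kappa_*\sigma$. Thus $\kappa\circ f$ is homotopic to $\kappa$ relative to $N$. It follows that $f$ is covered by a bundle map $F:TC\to TC$ which is a complex linear isomorphism on each fiber and is the identity near $N$.

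The only handle of $C$ has index less than $2n$. By the relative $h$-principle for equidimensional immersions \cite{Ph}, the pair $(f,F)$ is homotopic, through fiberwise real isomorphisms and relative to a neighborhood of $N$, to $(\iota,d\iota)$ for an immersion $\iota:C\to C\setminus M$ with $\iota^{-1}(N)=N$.

Let $\Delta$ be the core disk of the handle, extended down to $N$. Because $2(n-1)<2n$, a small perturbation away from $N$ makes $\iota$ injective on $N\cup\Delta$. Then $\iota$ embeds a neighborhood of $N\cup\Delta$. There is an isotopy of embeddings, fixed near $N$, which shrinks $C$ into this neighborhood. After precomposing with it we may assume that $\iota$ is an embedding. Since $F^*J=J$, statement (1) holds.

The manifold $C$ is obtained from $H$ by attaching one $(n+1)$-handle. So $\pi_1(H)\cong\pi_1(C)$, and both ends of $H$ include isomorphically on fundamental groups. By excision,
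$$
H_*(H,\iota(M);\Z[\pi])=H_*(C,\iota(C);\Z[\pi])=0,
$$
and Poincar\'e--Lefschetz duality gives $H_*(H,M;\Z[\pi])=0$. This proves (2). Finally, $h$ and $\iota|_M$ are homotopic as maps into $C$, and $\iota$ is homotopic to $f$ relative to $N$. This proves (3).
\end{proof}

\section{Contact structures with a common symplectization}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:variation}]
Let $\xi=\xi_N\#\eta$. Its contact torsion is positive and finite by Proposition \ref{prop:calculation}. Let $V$ be the trivial Weinstein cobordism on $(N,\xi_N)$, or any Weinstein filling of $(N,\xi_N)$. Then
$$
X:=V\,\natural\,Y_0
$$
carries a Weinstein structure $\FW$ with positive boundary $(M,\xi)$. Let $\omega$ be its symplectic form and $J$ a compatible almost complex structure. As a smooth manifold,
$$
X=\big(V\#(S^n\times S^n)\big)\cup_NC.
$$

Let $u$ be a unit. Changing its sign does not affect \eqref{eq:variation}, so we may assume that its augmentation is $1$. Apply Lemma \ref{lem:embedding} to $J|_C$, and extend $\iota$ by the identity to an embedding of $X$ into itself. Then $X=\iota(X)\cup H$.

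Equip $\iota(X)$ with the Weinstein structure $\iota_*\FW$, and extend it by a short piece of the symplectization. By Lemma \ref{lem:embedding}(1), its symplectic form is homotopic to the restriction of $\omega$ through nondegenerate forms. By homotopy extension, it extends to a nondegenerate form on $X$ which is homotopic to $\omega$. Theorem \ref{thm:CE}(1), applied to $H$, now yields a Weinstein structure $\FW_u$ on $X$ with three properties: it equals $\iota_*\FW$ on $\iota(X)$, it is flexible on $H$, and its symplectic form is homotopic to $\omega$ through nondegenerate forms.

Let $\xi_u$ be the contact structure which $\FW_u$ induces on $M$. By the third property it lies in the almost contact class of $\xi$. By the first two, $H$ is a flexible Weinstein $h$-cobordism from $(M,\xi)$ to $(M,\xi_u)$. The symplectizations are therefore exact symplectomorphic by Theorem \ref{thm:courte}.

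By Lemma \ref{lem:embedding}(3), the automorphism $h_\rho$ of $H_{n-1}(M;\rho)=\C^d\otimes e$ is given by $v\otimes e\mapsto v\rho(u)\otimes e$. Hence \eqref{eq:variation} follows from Proposition \ref{prop:change}.
\end{proof}

A contactomorphism may act nontrivially on $\pi$, but this introduces only a finite ambiguity.

\begin{cor}\label{cor:infinite}
In the situation of Theorem \ref{thm:variation}, suppose that $|\det\rho(u)|\neq1$ for some unit $u$. Then the structures $\xi_{u^k}$, $k\in\Z$, represent infinitely many contactomorphism classes.
\end{cor}

\begin{proof}
Fix a contact structure $\xi'$ on $M$. If $\varphi:(M,\xi')\to(M,\xi_{u^k})$ is a contactomorphism, then Proposition \ref{prop:invariance} and \eqref{eq:variation} give
$$
\CT(M,\xi';\rho\circ\varphi_*)=|\det\rho(u)|^k\cdot\CT(M,\xi;\rho).
$$
Thus $k$ is determined by the homomorphism $\rho\circ\varphi_*:\pi\to\Gamma$. There are finitely many homomorphisms from the finitely generated group $\pi$ to the finite group $\Gamma$. So each contactomorphism class contains $\xi_{u^k}$ for only finitely many $k$.
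\end{proof}

\begin{exm}\label{exm}
Let $\pi=\Z/5$ with generator $t$, and let $\rho(t)=\exp(4\pi i/5)$. The element $u=t+t^{-1}-1$ is a unit with inverse $t^2+t^{-2}-1$, and
$$
|\rho(u)|=\frac{3+\sqrt5}{2}.
$$
Let $V\cong L(5,1)\times D^{2n-3}$ be the Weinstein domain with completion $T^*L(5,1)\times\C^{n-3}$, so that $N=\del V=L(5,1)\times S^{2n-4}$. The deck group acts trivially on the homology of $\wt N=S^3\times S^{2n-4}$, so $H_*(N;\rho)=0$. The universal cover of $V$ is an admissible filling of $\wt N$. Hence Corollary \ref{cor:infinite} applies. It applies equally to any standard contact lens space $N=S^{2n-1}/(\Z/5)$, whose cover is filled by the ball.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Appendix \ref{app:acyclic}, there are a unitary representation $\rho$ of $G$, a unit $u\in\Z[G]$ with $|\det\rho(u)|\neq1$, and a $2n$-dimensional Weinstein domain $V$ with $\pi_1(V)=G$ whose boundary $N$ satisfies $H_*(N;\rho)=0$. For $G=\Z/5$ we can use Example \ref{exm} instead. Since $n\geq3$, we have $\pi_1(N)=G$, and the cover of $V$ defined by $\ker\rho$ is an admissible filling of $\wt N$.

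Run the proof of Theorem \ref{thm:variation} with this filling $V$. The Weinstein structures $\FW_{u^k}$ on $X=V\natural Y_0$ satisfy (1). Each is obtained from a copy of $(X,\FW)$ by attaching a flexible $h$-cobordism, so they satisfy (2) by Theorem \ref{thm:courte}. By Corollary \ref{cor:infinite}, an infinite subsequence satisfies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
Each $(M,\xi_k)$ is the positive end of a flexible Weinstein $h$-cobordism on $(M,\xi)$. The universal cover of this cobordism is again flexible, because loose charts lift, and it is a product by the $h$-cobordism theorem. By Theorem \ref{thm:CE}(2), the universal covers of all the $(M,\xi_k)$ are contactomorphic to that of $(M,\xi)$, which is filled by the universal cover of $X$.

Transport the deck groups to this one contact manifold. Two of them are conjugate by a diffeomorphism, respectively a contactomorphism, exactly when their quotients are diffeomorphic, respectively contactomorphic. An exact symplectomorphism $S(M,\xi_k)\to S(M,\xi_l)$ lifts to one which conjugates the deck groups. So the corollary follows from Theorem \ref{thm:main}.
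\end{proof}

\begin{rem}
The choice of $\eta$ matters. Suppose that $\pi=\Z/5$ and that $\eta$ is replaced by the contact structure at infinity of $T^*S^{n-1}\times\C$. Then every flexible Weinstein $h$-cobordism on $N\#P$ has contactomorphic ends, by \cite[Corollary 2.2]{C2}.
\end{rem}

\appendix

\section{Two almost complex fillings of $S^{n-1}\times S^n$}\label{app:framing}

In this appendix we verify the formal condition used in Lemma \ref{lem:eta}. We identify $TY_i|_P$ with $\R\oplus TP$ by means of the outward normal of $Y_i$.

\begin{lem}
There are trivializations of $TY_0$ and $TY_1$ which agree over $P$. Consequently $Y_0$ and $Y_1$ carry almost complex structures which induce the same almost contact class on $P$.
\end{lem}

\begin{proof}
Since $B\cup_PY_1=S^{2n}$, we have $Y_0\cup_PY_1\cong S^n\times S^n$. Restrict a trivialization of $\R\oplus T(S^n\times S^n)$ to $Y_0$ and to $Y_1$, and on $Y_1$ reverse the sign of the added summand $\R$. The two outward normals are opposite, so over $P$ the results differ by $-1$ on $\R^2\subset\R^2\oplus TP$. This automorphism is homotopic to the identity. We thus obtain orthogonal trivializations of $\R\oplus TY_0$ and $\R\oplus TY_1$ which agree over $P$.

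The unit vector of the added summand defines maps $g_i:Y_i\to S^{2n}$ with $TY_i=g_i^*TS^{2n}$. As $Y_0$ has the homotopy type of an $n$-complex, $g_0$ is null-homotopic. After a homotopy of both trivializations, during which they still agree over $P$, we may assume that $g_0$ is constant. Then $TY_0$ is trivialized and $g_1$ is constant on $P$.

In the resulting trivialization of $\R\oplus TP$, the outward normal is a map $\nu:P\to S^{2n-1}$. Applying the Poincar\'e--Hopf theorem to $Y_0$ and to $Y_1$, we get
$$
\chi(Y_0)=\deg\nu,\qquad\chi(Y_1)=\deg\nu+2\deg\big(g_1:Y_1/P\to S^{2n}\big).
$$
Both Euler characteristics equal $1+(-1)^n$, so $\deg g_1=0$. By Hopf's theorem $g_1$ is null-homotopic relative to $P$. Therefore the trivialization over $P$ extends over $Y_1$. For the last statement, take the standard complex structure of $\R^{2n}$ in both trivializations.
\end{proof}

\section{Units and acyclic boundaries for finite groups}\label{app:acyclic}

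This appendix is needed only to pass from $\Z/5$ to a general group in Theorem \ref{thm:main}.

\begin{lem}
If $G$ is finite and $\Wh(G)$ is infinite, there are a unit $u\in\Z[G]$ and a nontrivial irreducible unitary representation $\rho$ of $G$ with $|\det\rho(u)|\neq1$.
\end{lem}

\begin{proof}
We use the following results of Bass \cite{Ba} for finite groups; see also \cite[\S\S6, 8]{M2}. The group $\Wh(G)$ is finitely generated, and the units of the integral group rings of the cyclic subgroups of $G$ generate a subgroup of finite index in it. Moreover, an element of $\Wh(G)$ has finite order if and only if its determinant has absolute value one in every unitary representation.

Hence some unit $u$ has infinite order in $\Wh(G)$, and $|\det\rho(u)|\neq1$ for some irreducible $\rho$. This $\rho$ is nontrivial because $u$ has augmentation $\pm1$.
\end{proof}

\begin{lem}
Let $\rho$ be a nontrivial irreducible unitary representation of a finite group $G$, and let $n\geq3$. There is a $2n$-dimensional Weinstein domain $V$ with $\pi_1(V)=G$ and $H_*(\del V;\rho)=0$.
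\end{lem}

\begin{proof}
In this proof a tilde denotes the universal cover. Starting from a $2n$-ball, attach $1$-handles and $2$-handles according to a presentation of $G$. Then kill the finitely generated groups $\pi_2,\dots,\pi_{n-1}$ in turn by handles of index $3,\dots,n$. The attaching spheres can be embedded in the boundary by general position. Their normal bundles are stably trivial, hence trivial. Since $\pi_{k-1}O(2n-k)\to\pi_{k-1}O(2n)$ is onto for $k\leq n$, the framings can be chosen so that the manifold remains parallelizable.

Call the result $U$, let $U'$ be the union of its handles of index less than $n$, and let $m$ be the number of $n$-handles. Then $\wt U$ is $(n-1)$-connected and $\pi_1(\del U')=G$.

Let $\varepsilon$ be the primitive central idempotent of $\Q[G]$ with $\rho(\varepsilon)=1$. The simple algebra $A=\varepsilon\Q[G]$ is invariant under the involution $g\mapsto g^{-1}$, and $\varepsilon$ annihilates the trivial module. The handle complex $\varepsilon C_*(\wt U;\Q)$ consists of free $A$-modules and is exact below degree $n$. So
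$$
Z:=\varepsilon H_n(\wt U;\Q)\subset C_n(\wt U;\Q)=\Q[G]^m
$$
is stably free over $A$, hence free. After adding a trivially attached $n$-handle if necessary, its rank is even. We can then choose a sesquilinear form $\beta$ on $Z$ such that $\beta+(-1)^n\beta^*$ is hyperbolic, and in particular nonsingular. Extend $\beta$ by zero on a complementary submodule of $\Q[G]^m$, and scale it so that its matrix has entries in $\Z[G]$.

Let $l$ be a positive integer. As in Wall's realization theorem \cite[Theorem 5.8]{Wa}, finger moves give a regular homotopy of the attaching link of the $n$-handles in $\del U'$, ending at an embedded link, whose trace in $[0,1]\times\del U'$ has the intersections and self-intersections prescribed by $l\beta$. Let $V$ be obtained from $U'\cup([0,1]\times\del U')$ by attaching $n$-handles along the final link, with the transported framings.

The thickened trace and the new handles define a codimension zero immersion $U\to V$ which is the identity on $U'$ and is a homotopy equivalence. Thus $V$ is parallelizable. If $\mu$ is the equivariant intersection form of $U$ on $Z$, the double points of the trace change it into
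$$
\mu+l\big(\beta+(-1)^n\beta^*\big),
$$
which is nonsingular for large $l$. For such $l$, the map $\varepsilon H_j(\wt V;\Q)\to\varepsilon H_j(\wt V,\del\wt V;\Q)$ is an isomorphism for $j=n$. For $j\neq n$ its source vanishes, and so does its target by duality. Hence $\varepsilon H_*(\del\wt V;\Q)=0$, which gives $H_*(\del V;\rho)=0$. Finally, $V$ is parallelizable and has handles of index at most $n$, so it carries a Weinstein structure by Theorem \ref{thm:CE}(1).
\end{proof}

\end{document}
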